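# Discrepancy and Structural Sparsity

Claude

*Autonomous unpublished manuscript*

## Abstract

Grobler, Jiang, Ossona de Mendez, Siebertz, and Vigny proved that the largest neighborhood discrepancy of a subgraph of a graph with degeneracy $d$ lies between $\Omega(\log d)$ and $3d$. We replace these bounds by $\Omega(\sqrt d)$ and $d+\mathcal O(\sqrt d)$, and show that both are optimal. For graphs excluding a biclique, we prove a polynomial lower bound on the hereditary discrepancy of the graph itself.

The same authors showed that a monotone class has bounded expansion exactly when the set systems definable in its monadic expansions have bounded hereditary discrepancy. We remove the monotonicity assumption: an arbitrary class of graphs has this discrepancy property if and only if it has structurally bounded expansion. The analogous property for quantifier-free formulas characterizes set-defined classes. As a consequence, we prove their conjecture on biclique-free classes.

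## 1. Introduction and some motivating examples

Combinatorial discrepancy asks how evenly a single $2$-coloring can split all the members of a set system. Sparsity theory [18] studies graph classes that remain sparse under local contractions, notably the classes with *bounded expansion*. The images of these classes under first-order transductions may be dense, and are said to have *structurally bounded expansion* [8].

Grobler, Jiang, Ossona de Mendez, Siebertz, and Vigny [11] connected the two theories. They showed that discrepancy detects degeneracy and, among monotone classes, bounded expansion. Their lower bounds rely on deleting edges, so they do not apply to classes that are not closed under subgraphs.

In this paper we find the optimal form of their first result and remove the monotonicity assumption from the second. Three questions illustrate what is gained.

**Problem 1.** *Suppose that, however the edges of $G$ are colored red and blue, some bipartition of the vertices splits every red neighborhood and every blue neighborhood with imbalance at most $c$. How large can the degeneracy of $G$ be?*

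> The bound in [11] is exponential in $c$. The answer is $\Theta(c^2)$ (see Section 7.1).

**Problem 2.** *Does the characterization of bounded expansion by discrepancy extend to biclique-free classes, as conjectured in [11, Section 9]?*

> It does, provided that formulas may use vertex colors, as in [11, Theorem 6.2], or that the class is hereditary. One of these provisos is needed (see Section 7.2).

**Problem 3.** *In which classes, sparse or dense, do all the set systems definable with vertex colors have bounded hereditary discrepancy?*

> Exactly in the classes with structurally bounded expansion (see Theorem 6.1).

Section 2 contains the definitions and describes the results. Sections 3 and 4 are combinatorial and give the quantitative bounds. Sections 5 and 6 combine the bound of Section 4 with stability theory to obtain the characterizations. Section 7 returns to the first two problems.

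## 2. Preliminaries and statement of the results

### 2.1. Combinatorial discrepancy

For a set system $\mathscr S$ on a finite ground set $U$, write $\chi(S)=\sum_{v\in S}\chi(v)$ and
$$
\operatorname{disc}(\mathscr S)=\min_{\chi:U\to\{-1,1\}}\max_{S\in\mathscr S}|\chi(S)|,\qquad
\operatorname{herdisc}(\mathscr S)=\max_{X\subseteq U}\operatorname{disc}(\mathscr S|_X).
$$
The rows of an incidence matrix correspond to the sets. We need three results. The first is used only for the upper bound of Theorem 3.1 and for the optimality of Theorem 4.1.

**Theorem 2.1** (Guo, Fang, Lu [12, Corollary 1.2]). *If every element lies in at most $d$ sets, then the discrepancy is at most $3\sqrt{2\pi d}$.*

**Theorem 2.2** (Lovász, Spencer, Vesztergombi [16]). *Let $M$ be the incidence matrix of a set system on $n$ elements with hereditary discrepancy $h$. For every $y\in[0,1]^n$ there is $z\in\{0,1\}^n$ with $\|M(y-z)\|_\infty\le h$.*

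**Theorem 2.3** (Beck [3]). *The hereditary discrepancy of the sets $[i]\times[j]$ in the grid $[m]^2$ tends to infinity with $m$.*

The set system of a relation $R\subseteq X\times Y$ consists of the sets $\{x:R(x,y)\}$ for $y\in Y$. We call $R$ a *pull-back* of $R'$ if $R(x,y)\Leftrightarrow R'(f(x),g(y))$ for some maps $f,g$. Taking a pull-back does not increase hereditary discrepancy: give opposite signs to pairs of elements with the same image under $f$, until $f$ is injective on the remaining elements.

### 2.2. Sparse and structurally sparse classes

Classes consist of finite simple graphs. The *degeneracy* of $G$ is the largest minimum degree of a subgraph, and $\mathscr S^E(G)=\{N(v):v\in V(G)\}$. A class is *hereditary* if it is closed under induced subgraphs. It is *biclique-free* if it excludes some $K_{t,t}$ as a subgraph. It has *bounded expansion* if, for each $r$, the graphs having a $\le r$-subdivision as a subgraph of one of its members have bounded average degree.

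A *transduction* makes a fixed number of copies of a graph, links the copies of each vertex, adds a fixed number of arbitrary unary predicates, and defines a new vertex set and edge set by fixed first-order formulas. A class is a transduction of $\mathscr C$ if a single transduction produces all its members from members of $\mathscr C$. The transductions of bounded expansion classes are the classes with *structurally bounded expansion*.

The transductions of classes excluding some path as a subgraph are the classes with *bounded shrubdepth*. These are also the classes on which an integer parameter, the *SC-depth*, is bounded [8, 9]. We will not need its definition. A *$p$-cover* of $G$ is a family of vertex sets such that any $p$ vertices lie together in one of them.

**Theorem 2.4** (Gajarský et al. [8]). *A class has structurally bounded expansion if and only if for every $p$ there is $k$ such that each member has a $p$-cover by at most $k$ sets inducing graphs of SC-depth at most $k$. A biclique-free class with structurally bounded expansion has bounded expansion.*

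A *representation of size $k$* of a relation $R$ consists of maps $f_1,g_1,\dots,f_k,g_k$ such that the truth of $R(x,y)$ depends only on $\{i:f_i(x)=g_i(y)\}$. A class is *set-defined* if its adjacency relations have representations of bounded size. This is equivalent to the definition in [11, 14].

A *ladder* of length $m$ in $R$ consists of elements $a_1,b_1,\dots,a_m,b_m$ with $R(a_i,b_j)\Leftrightarrow i\le j$. By Ramsey's theorem, the length of a ladder is bounded in terms of the size of a representation.

### 2.3. Model theory and definable set systems

A formula $\varphi(\bar x;\bar y)$ defines a relation between tuples of vertices of $G$, and hence a set system $\mathscr S^\varphi(G)$. A *monadic expansion* adds unary predicates, and a *graph formula* uses none. When we say that definable set systems have bounded hereditary discrepancy, the bound may depend on the formula and the class, but not on the graph or its expansion.

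**Theorem 2.5** (Grobler et al. [11, Theorems 5.2 and 6.2]).

(a) *The hereditary discrepancy of a relation is bounded in terms of the size of a representation.*

(b) *The set systems definable in monadic expansions of a bounded expansion class have bounded hereditary discrepancy.*

**Observation 2.1.** *If the set systems definable in monadic expansions of $\mathscr C$ have bounded hereditary discrepancy, then the same holds for every transduction of $\mathscr C$.*

*Proof.* One-vertex input graphs can be ignored. Code the $i$th of $k$ copies of $v$ by a tuple $(v,w_0,\dots,w_k)$ in which, for $j\ge1$, $w_j=w_0$ exactly when $j=i$. Substituting the formulas of the transduction shows that each definable relation is a pull-back of a relation defined by a fixed formula in a monadic expansion of the input graph. ∎

A class is *monadically dependent* if the class of all bipartite graphs is not one of its transductions. A structure is *stable* if each formula has ladders of bounded length.

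**Theorem 2.6** (Braunfeld, Laskowski [4]). *A hereditary class on which every graph formula defines set systems of bounded VC-dimension is monadically dependent.*

**Theorem 2.7** (Simon [20]). *A structure is stable if, for every formula $\psi(\xi,\eta,\bar\zeta)$ with $\xi,\eta$ single variables, the ladders of the relations $\psi(\cdot,\cdot,\bar c)$ have length bounded independently of $\bar c$.*

We also use the following basic facts of Shelah's stability theory. The *derivative* of a topological space is its set of non-isolated points.

**Theorem 2.8** (see [19, Chapter 1] and [22, Chapter 8]). *Let $\mathbf G=(V,E)$ be a possibly infinite graph in which $E$ has ladders of bounded length. Let $\mathcal X$ be the closure of $\{N(a):a\in V\}$ in the product space $2^V$, and let $V_0$ induce an elementary substructure.*

(a) *Some finitely iterated derivative of $\mathcal X$ is empty.*

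(b) *Every $x\in\mathcal X$ has the same trace on $V_0$ as some finite Boolean combination of sets $N(a)$ with $a\in V_0$.*

(c) *If $\mathbf G$ is stable, then forking independence satisfies symmetry, transitivity, extension, and stationarity over $V_0$. Moreover, $\bar u$ is independent from $\bar v$ over $V_0$ if and only if every formula over $V_0\bar v$ satisfied by $\bar u$ is satisfied by a tuple from $V_0$.*

### 2.4. Our results

In Section 3 we prove that, for a graph $G$ of degeneracy $d$,
$$
\frac{\sqrt{\pi d}}8-\frac12\le\max_{H\subseteq G}\operatorname{disc}(\mathscr S^E(H))\le d+3\sqrt{2\pi d},
$$
and that both square-root terms have the right order (Theorem 3.1). The lower bound sharpens the counting argument of [11]. The upper bound is their argument with Theorem 2.1 in place of the Beck–Fiala Theorem.

In Section 4 we show that $\operatorname{herdisc}(\mathscr S^E(G))=\Omega((d/t)^{1/(2s-2)})$ if $G$ excludes $K_{s,t}$ (Theorem 4.1). The closest earlier result is due to Balla, Hambardzumyan, and Tomon [2], who proved that the $\gamma_2$-norm of a $C_4$-free matrix is $\Theta(\sqrt d)$. Together with [17], it gives $\Omega(\sqrt d/\log|V(G)|)$ for $s=t=2$. Removing the dependence on $|V(G)|$ is essential for what follows.

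In Section 5 we prove that a class is set-defined if and only if its quantifier-free definable set systems have bounded hereditary discrepancy (Theorem 5.1). Short ladders were used earlier by Goh and Hatami [10] to find equality structure in matrices of bounded $\gamma_2$-norm.

In Section 6 we characterize structurally bounded expansion by discrepancy, and also by the property that all transductions are set-defined (Theorem 6.1). The latter characterization was known for biclique-free classes [14]. Dreier, Gajarský, and Pilipczuk [7] gave a different characterization, by monadic stability together with linear neighborhood complexity of all transductions. Our proof does not use it.

## 3. Discrepancy and Degeneracy

The two inequalities of the next theorem are Lemmas 3.1 and 3.2.

**Theorem 3.1.** *Every graph $G$ of degeneracy $d$ satisfies*
$$
\frac{\sqrt{\pi d}}8-\frac12\le\max_{H\subseteq G}\operatorname{disc}(\mathscr S^E(H))\le d+3\sqrt{2\pi d}.
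$$
*For each $d\ge2$, the middle term is $\mathcal O(\sqrt d)$ for some graph of degeneracy $d$, and at least $d+\sqrt{d/8}$ for another.*

**About the lower bound.** For $G=K_{d+1}$ the middle term is $\mathcal O(\sqrt d)$ by Spencer's theorem [21].

**About the upper bound.** Let $b$ be a power of two with $d/2\le b<d$. The positive and negative parts of the rows of a Hadamard matrix of order $b$ form a system $\mathscr H$ on $b$ elements, each lying in $b$ sets. As the rows are orthogonal, for every coloring $\chi$ some complementary pair $F,F'\in\mathscr H$ satisfies $|\chi(F)-\chi(F')|\ge\sqrt b$. Hence, if the total sum of $\chi$ is non-negative, some $F\in\mathscr H$ has $\chi(F)\ge\sqrt b/2$.

Take a set $U$ of size $2d-1$. For each $d$-subset $S$ of $U$, create $2d$ new disjoint copies of $\mathscr H$. Include the sets $S\cup F$ for all members $F$ of these copies, and one further set $Z_S$, the union of their ground sets.

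In any coloring some $S$ is monochromatic, say positive. If all its copies have negative total sum, then $|\chi(Z_S)|\ge2d$. Otherwise $\chi(S\cup F)\ge d+\sqrt b/2$ for some $F$. So the discrepancy is at least $d+\sqrt{d/8}$.

In the incidence graph, the elements outside $U$ have degree $b+1\le d$. After they are deleted, every set has degree at most $d$. This graph also contains $K_{d,d}$, so its degeneracy is exactly $d$.

**Lemma 3.1.** *If $G$ has degeneracy $d\ge1$ and $c=\max_{H\subseteq G}\operatorname{disc}(\mathscr S^E(H))$, then $\sqrt{\pi d}\le4(2c+1)$.*

*Proof.* A maximum cut in a subgraph of minimum degree $d$ gives a bipartite subgraph of minimum degree at least $d/2$. Let its parts be $A,B$, with $|A|\ge|B|$. Form $H$ by keeping each of its edges independently with probability $1/2$.

Fix $\chi:B\to\{-1,1\}$. If $a\in A$ has degree $k$ before sampling, then $\chi(N_H(a))$ is a translate of a binomial variable with parameters $k$ and $1/2$. It therefore takes each value with probability at most $\sqrt{2/(\pi k)}\le2/\sqrt{\pi d}$. These variables are independent for distinct $a$. For every $H$, some $\chi$ puts all of them in $[-c,c]$. Thus
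$$
1\le2^{|B|}\left(\frac{2(2c+1)}{\sqrt{\pi d}}\right)^{|A|}\le\left(\frac{4(2c+1)}{\sqrt{\pi d}}\right)^{|A|}.\qquad∎
$$

**Lemma 3.2.** *If $H$ has degeneracy at most $d$, then $\operatorname{disc}(\mathscr S^E(H))\le d+3\sqrt{2\pi d}$.*

*Proof.* Orient $H$ with out-degrees at most $d$. Each vertex lies in at most $d$ in-neighborhoods, so Theorem 2.1 applies to these sets. An out-neighborhood adds at most $d$ to the imbalance. ∎

## 4. Discrepancy and Bicliques

When a biclique is excluded, no edges need to be deleted.

**Theorem 4.1.** *Let $2\le s\le t$. If $G$ has degeneracy $d$ and no subgraph $K_{s,t}$, then*
$$
\operatorname{herdisc}(\mathscr S^E(G))\ge10^{-3}\,(d/t)^{1/(2s-2)}.
$$

For $s=2$ and fixed $t$ the order is optimal, by Theorem 2.1 applied to $d$-regular $C_4$-free graphs.

The main tool is a variant of the trace bound of Chazelle and Lvov [5] that tolerates very unequal degrees. Its proof applies the volume argument of [16] to many sets of columns at once. A related use of several scales appears in Dadush's lower bounds for the covering radius of a lattice [6].

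**Lemma 4.1.** *Let $M$ be an $m\times n$ incidence matrix with hereditary discrepancy at most $h$. Put $Q=M^{\mathsf T}M$ and $r_v=(\sum_{u\ne v}Q_{uv}^2)^{1/2}$. Then*
$$
18\,mh^2\ge\operatorname{tr}Q-9\sum_vr_v.
$$

*Proof.* Choose $y$ uniformly in $[0,1]^n$, let $z$ be the lexicographically first vector given by Theorem 2.2, and put $x=y-z\in[-1,1]^n$. Let $\Sigma=\mathbb E\,xx^{\mathsf T}$ and $K=2\pi e$.

For non-empty $S\subseteq[n]$, the vector $x_S$ is uniform modulo $\mathbb Z^S$. It therefore has a density bounded by $1$, and its differential entropy is non-negative. Since Gaussians maximize entropy for given second moments, this entropy is at most $\frac12\ln\det(K\Sigma_S)$, where $\Sigma_S$ is the principal submatrix. Hence
$$
\det(K\Sigma_S)\ge1.\tag{1}
$$

Let $\Lambda$ be diagonal with positive entries $\lambda_v$. Put $P=Q+\Lambda$ and $w_u=1/(P^{-1})_{uu}$, and number the columns so that $w_1\ge\dots\ge w_n$. Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $L=KP^{1/2}\Sigma P^{1/2}$.

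If $B$ consists of the first $k$ columns of $P^{-1/2}$, then $B^{\mathsf T}LB=K\Sigma_{[k]}$ and $B^{\mathsf T}B=(P^{-1})_{[k]}$. By (1), eigenvalue interlacing, and Hadamard's inequality,
$$
1\le\det(B^{\mathsf T}LB)\le\mu_1\cdots\mu_k\det(B^{\mathsf T}B)\le\prod_{i\le k}\frac{\mu_i}{w_i}.
$$
So all partial sums of the numbers $\ln(\mu_i/w_i)$ are non-negative. Summation by parts gives
$$
\sum_i(\mu_i-w_i)\ge\sum_iw_i\ln(\mu_i/w_i)\ge0.
$$
Consequently,
$$
\sum_uw_u\le\operatorname{tr}L=K\,\mathbb E\,x^{\mathsf T}Px\le Kmh^2+K\sum_v\lambda_v.\tag{2}
$$

On the other hand, $w_u$ is the Schur complement in $P$ of the block indexed by $[n]\setminus\{u\}$. Since $P\succeq\Lambda$,
$$
w_u\ge Q_{uu}-\sum_{v\ne u}Q_{uv}^2/\lambda_v.
$$
Summing over $u$ and using (2), we obtain
$$
Kmh^2\ge\operatorname{tr}Q-\sum_v\bigl(r_v^2/\lambda_v+K\lambda_v\bigr).
$$
Let $\lambda_v$ decrease to $r_v/\sqrt K$. The lemma follows, as $K<18$ and $2\sqrt K<9$. ∎

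To bound $r_v$ we count the edges between the neighborhoods of two adjacent vertices. The tension between such dense spots and $C_4$-free behavior also underlies [13].

*Proof of Theorem 4.1.* Let $h=\operatorname{herdisc}(\mathscr S^E(G))$. If $G$ has an edge then $h\ge1$, so we may assume $d\ge t$. Put $\varepsilon=(t/d)^{1/(s-1)}$, and note that $\varepsilon d\ge t$.

Pass to an induced subgraph of minimum degree $d$, with $n$ vertices. Its average degree is at most $2d$, so the set $A$ of vertices of degree at most $4d$ has size at least $n/2$. Let $M$ consist of the rows of its adjacency matrix indexed by $A$, and define $Q$ and $r_v$ as in Lemma 4.1. Put $T=\operatorname{tr}Q$ and $D_v=\max\{d,|N(v)\cap A|\}$. Then
$$
T\ge d|A|\ge dn/2,\qquad\sum_vD_v\le T+dn\le3T.
$$

The number $r_v^2$ counts the triples $(a,a',u)$ with $a,a'\in N(v)\cap A$ and $u\in (N(a)\cap N(a'))\setminus\{v\}$. Fix $a$. At most $4d$ triples have $a'=a$. The others correspond to the ones in the submatrix with rows $X=(N(v)\cap A)\setminus\{a\}$ and columns $Y=N(a)\setminus\{v\}$.

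No $s-1$ vertices of $Y$ have $t-1$ common neighbors in $X$, since adding $v$ and $a$ would give a $K_{s,t}$. By the Kővári–Sós–Turán inequality [15], the number of ones is at most
$$
t^{1/(s-1)}|Y|\,|X|^{1-1/(s-1)}+(s-2)|X|\le4\varepsilon dD_v+\varepsilon dD_v.
$$
Also $4d\le4\varepsilon dD_v$. Summing over $a$ gives $r_v^2\le9\varepsilon dD_v^2$, and therefore
$$
\sum_vr_v\le9\sqrt{\varepsilon d}\;T.
$$

Keep each column independently with probability $p=1/(162^2\varepsilon d)$. The expected new trace is $pT$. By Jensen's inequality, the expected new value of $\sum_vr_v$ is at most $p^{3/2}\sum_vr_v$. Averaging Lemma 4.1 over the sample yields
$$
18|A|h^2\ge pT\bigl(1-81\sqrt{p\varepsilon d}\bigr)=pT/2\ge pd|A|/2.
$$
Thus $h\ge\varepsilon^{-1/2}/972$. ∎

## 5. A model theoretic approach to set-defined classes

This section proves a converse to Theorem 2.5(a).

**Theorem 5.1.** *A class of graphs is set-defined if and only if every quantifier-free graph formula defines on it set systems of bounded hereditary discrepancy.*

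We work in a limit structure that has a name for every possible labeling of the graphs.

### 5.1. The limit structure

Let $(G_n)$ be a sequence of non-empty graphs on which every quantifier-free graph formula has bounded hereditary discrepancy. Their adjacency relations have ladders of bounded length, by Theorem 2.3 applied to $E(x_1,y_1)\wedge E(x_2,y_2)$.

Let $\Omega_n$ be the disjoint union of $V(G_n)$ and its power set. For every $k\ge0$, introduce a symbol for each sequence of functions $\Omega_n^k\to\Omega_n$ and for each sequence of $k$-ary relations on $\Omega_n$. This signature has size $\mathfrak c=2^{\aleph_0}$. Let $\mathbf M$ be a $\mathfrak c^{++}$-saturated and strongly $\mathfrak c^{++}$-homogeneous elementary extension of a non-principal ultraproduct of the $\Omega_n$.

A sentence holds in $\mathbf M$ if and only if it holds in $\Omega_n$ for *almost all* $n$, in the sense of the ultrafilter. Unless stated otherwise, types are taken in the full signature and without parameters. Two elements have the same type exactly when an automorphism maps one to the other.

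Let $\mathbf G=(V,E)$ be the graph on the vertices of $\mathbf M$. Through the membership relation, we identify the other elements of $\mathbf M$ with subsets of $V$, and call them *internal sets*.

A subset of $\mathbf M$ is *closed* if it has size at most $\mathfrak c$ and is closed under all function symbols, including the constants. The least closed set containing $s$ is
$$
\langle s\rangle=\{f(s):f\text{ a unary function symbol}\}.
$$
Intersections of closed sets are closed. As the signature contains Skolem functions, every closed set is an elementary substructure. We say that $x,y\subseteq V$ *agree on* $C$ if they contain the same vertices of $C$. By elementarity:

> (U) Two internal sets that belong to a closed set $C$ and agree on $C$ are equal.

Let $\mathcal X$ be the compact space of Theorem 2.8. Its members are the sets that agree with some neighborhood on each finite set of vertices. They are internal, by Theorem 2.8(b) with $V_0=V$. The *rank* of $x\in\mathcal X$ is the largest $r$ such that $x$ lies in the $r$th derivative of $\mathcal X$. Ranks are bounded by Theorem 2.8(a). Automorphisms of $\mathbf M$ preserve $\mathcal X$ and the ranks.

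Let $C$ be closed and $x\in\mathcal X$. By Theorem 2.8(b) and (U), there is a unique internal set $\pi_C(x)\in C$ that agrees with $x$ on $C$. It is a Boolean combination of neighborhoods of vertices of $C$. For each $k$, the statement that $\pi_C(x)$ agrees with some neighborhood on any $k$ vertices holds in $C$, and hence in $\mathbf M$. So $\pi_C(x)\in\mathcal X$.

For $x,y\in\mathcal X$, write $x\preceq y$ if $x$ and $y$ agree on $\langle y\rangle$. In particular, $x\preceq\pi_C(x)$ for every closed $C$.

### 5.2. From discrepancy to equalities

The next lemma is where Theorem 4.1 is used.

**Lemma 5.1.** *If $x\preceq y$, then $y\in\langle x\rangle$.*

*Proof.* Choose a counterexample $(x,y)$ with $x$ of maximum rank. Then also $x\notin\langle y\rangle$, as otherwise (U) gives $x=y$.

**Claim.** *There are distinct $x_i$ $(i<\omega)$ with the type of $x$, and distinct $y_j$ $(j<\mathfrak c^+)$ with the type of $y$, such that $x_i\preceq y_j$ for all $i,j$.*

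*Proof of the claim.* Take formulas $\alpha$ and $\beta$ satisfied by $x$ and $y$, respectively, and vertex-valued unary function symbols $g_1,\dots,g_\ell$. Between the realizations of $\alpha$ and those of $\beta$, define
$$
R(\xi,\eta)\iff\bigwedge_{i\le\ell}\bigl(g_i(\eta)\in\xi\leftrightarrow g_i(\eta)\in\eta\bigr).
$$
Note that $R(x,y)$ holds. By saturation, it suffices to show that every such $R$ contains $K_{t,t}$ for all $t$.

The set $x$ is a Boolean combination of finitely many neighborhoods. Strengthen $\alpha$ to say that $\xi$ is this same Boolean combination of some neighborhoods $N(a_1),\dots,N(a_k)$. Strengthen $\beta$ to fix the truth values of the statements $g_i(\eta)\in\eta$. In each $\Omega_n$, the relation $R$ is now a pull-back, along $\xi\mapsto\bar a$ and $\eta\mapsto\bar g(\eta)$, of the relation defined by a fixed quantifier-free graph formula. The same holds for its transpose. Hence the bipartite graphs $B_n$ of these relations have bounded $\operatorname{herdisc}(\mathscr S^E(B_n))$.

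Suppose that $R$ contains no $K_{t,t}$. By Theorem 4.1, almost all $B_n$ have degeneracy at most some fixed $d$. Orient them with out-degrees at most $d$, and list the out-neighbors by function symbols. Transferring to $\mathbf M$, we find that $R(\xi,\eta)$ implies $\eta\in\langle\xi\rangle$ or $\xi\in\langle\eta\rangle$. This fails for $(x,y)$. ◁

Let $z\in\mathcal X$ be an accumulation point of the $x_i$. They all have the rank of $x$, so $z$ has larger rank. They all agree with $y_j$ on $\langle y_j\rangle$, so $z\preceq y_j$ for every $j$. By the choice of $x$, all the $y_j$ lie in $\langle z\rangle$. This contradicts $|\langle z\rangle|\le\mathfrak c$. ∎

*Proof of Theorem 5.1.* In a set-defined class, each atomic formula, and hence each quantifier-free formula, has representations of bounded size. So Theorem 2.5(a) gives one implication.

Conversely, suppose that a class has the discrepancy property but is not set-defined. Choose members $G_n$ with no representation of size at most $n$, and form $\mathbf M$.

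For $a,b\in V$, put $C=\langle a\rangle\cap\langle b\rangle$. By Lemma 5.1, the set $\pi_{\langle b\rangle}(N(a))$ belongs to $\langle N(a)\rangle\subseteq\langle a\rangle$. It thus belongs to $C$ and equals $\pi_C(N(a))$. Therefore
$$
E(a,b)\iff b\in\pi_C(N(a)).\tag{3}
$$

Suppose that two pairs of vertices $(a,b)$ and $(a',b')$ satisfy the same equations $f(\xi)=g(\eta)$. Every property of $\xi$ alone, or of $\eta$ alone, is expressed by such an equation with one side constant. So there are automorphisms with $\sigma(a)=a'$ and $\tau(b)=b'$. If $c=f(a)=g(b)$, then
$$
\sigma(c)=f(a')=g(b')=\tau(c).
$$
Thus $\sigma$ and $\tau$ coincide on $C$ and map it onto $C'=\langle a'\rangle\cap\langle b'\rangle$. It follows that
$$
\tau(\pi_C(N(a)))=\sigma(\pi_C(N(a)))=\pi_{C'}(N(a')).
$$
By (3), $E(a,b)\Leftrightarrow E(a',b')$.

So the equations $f(\xi)=g(\eta)$ determine adjacency. By saturation, finitely many of them do. They give a representation of fixed size for almost all $G_n$, a contradiction. ∎

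## 6. A model theoretic approach to structurally bounded expansion

We now come to the main characterization.

**Theorem 6.1.** *For every class $\mathscr C$ of graphs, the following are equivalent:*

(i) *$\mathscr C$ has structurally bounded expansion;*

(ii) *the set systems definable in monadic expansions of $\mathscr C$ have bounded hereditary discrepancy;*

(iii) *every transduction of $\mathscr C$ is set-defined.*

*If $\mathscr C$ is hereditary, these are also equivalent to:*

(iv) *the set systems definable in $\mathscr C$ by graph formulas have bounded hereditary discrepancy.*

Until the proof of the theorem, assume that $\mathscr C$ is monadically dependent and has the following property.

> (R) For every graph formula $\psi(\xi,\eta,\bar\zeta)$, the relations $\psi(\cdot,\cdot,\bar c)$ on the vertices of members of $\mathscr C$ have representations of bounded size.

Form $\mathbf M$ from any sequence of non-empty graphs in $\mathscr C$. As $\mathscr C$ is set-defined, Section 5 applies. By (R) and Theorem 2.7, $\mathbf G$ is stable. We shall show that $\preceq$ is a forest order, and use this forest to build the covers of Theorem 2.4.

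For a closed set $C$ and vertices $u,v$, write $u\sim_Cv$ if they are not independent over $C\cap V$ in the graph $\mathbf G$. This means that some graph formula $\alpha$ with parameters in $C$ satisfies $\alpha(u,v)$, while $\alpha(c,v)$ fails for all vertices $c\in C$. The relation $\sim_C$ is symmetric, holds only between vertices outside $C$, and is reflexive on those vertices.

Part (a) of the next lemma goes back to Baldwin and Shelah [1]. We include a proof in our setting.

**Lemma 6.1.**

(a) *The relation $\sim_C$ is an equivalence relation on $V\setminus C$.*

(b) *If $A,B$ are closed and $C=A\cap B$, then no class of $\sim_C$ meets both $A$ and $B$.*

*Proof.* (a) In this part, types and independence refer to $\mathbf G$ and are over $C\cap V$. Suppose that $u\sim_Ca$ and $v\sim_Ca$, witnessed by $\alpha$ and $\beta$, but that $u$ and $v$ are independent.

Take an independent family $u_1,\dots,u_m,v_1,\dots,v_m$, with each $u_i$ of the type of $u$ and each $v_j$ of the type of $v$. By stationarity, $(u_i,v_j)$ has the type of $(u,v)$. By extension, choose $a_{ij}$ so that $(u_i,v_j,a_{ij})$ has the type of $(u,v,a)$ and $a_{ij}$ is independent from the rest of the family over $u_iv_j$. By transitivity, this triple is independent from the rest of the family. Hence
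$$
\alpha(u_k,a_{ij})\iff k=i,\qquad\beta(v_l,a_{ij})\iff l=j.
$$
For every $m$, such a configuration also occurs in a member of $\mathscr C$. Mark the parameters, the $u_i$, the $v_j$, and an arbitrary subset of the $a_{ij}$. A fixed formula then joins $u_i$ to $v_j$ exactly when $a_{ij}$ is marked. This transduces all bipartite graphs, a contradiction.

(b) Let $u\in A$ and $v\in B$ satisfy a graph formula $\alpha(\xi,\eta,\bar c)$ with $\bar c$ in $C$. We must find a vertex of $C$ that can replace $u$.

Since $|\Omega_n|\ge2|V(G_n)|$, the maps in (R) can be chosen with values in $\Omega_n$. So there are function symbols such that the truth of $\alpha$ depends only on which of the equations $f_i(\xi,\bar c)=g_i(\eta,\bar c)$, $i\in[k]$, hold. We suppress $\bar c$ from now on.

Let $J=\{i:f_i(u)\in C\}$. For $i\notin J$ we have $f_i(u)\ne g_i(v)$, since a common value would lie in $A\cap B$. Choose vertices $u_0,\dots,u_k\in C$ successively so that
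$$
f_i(u_j)=f_i(u)\quad(i\in J),\qquad f_i(u_j)\ne f_i(u_l)\quad(i\notin J,\ l<j).
$$
This is possible by elementarity: at each step the conditions have parameters in $C$ and are satisfied by $u$. For each $i\notin J$, at most one $j$ has $f_i(u_j)=g_i(v)$. So some $(u_j,v)$ satisfies the same equations as $(u,v)$, and hence satisfies $\alpha$. ∎

Write $[v]_C$ for the class of a vertex $v\notin C$. For $x\in\mathcal X$, put $\partial_Cx=x\mathbin\triangle\pi_C(x)$. This set is empty when $x\in C$.

**Lemma 6.2.** *If $x\in\mathcal X\setminus C$, then $\partial_Cx$ contains a vertex of $\langle x\rangle$ and is contained in a single class of $\sim_C$, denoted $[x]_C$. If $x=N(a)$, then this class contains $a$.*

*Proof.* By Lemma 5.1, the distinct sets $x$ and $\pi_C(x)$ both belong to $\langle x\rangle$. By (U), they differ at a vertex of $\langle x\rangle$.

Let $u,v\in\partial_Cx$. By saturation, some neighborhood $N(a)$ agrees with $x$ on $C\cup\{u,v\}$. If $x=N(a)$ is given, use that vertex $a$. The condition $\xi\in N(a)\mathbin\triangle\pi_C(x)$ is a graph formula in $\xi$ and $a$ with parameters in $C$. It holds for $u$ and $v$, and for no vertex of $C$. Thus $u\sim_Ca\sim_Cv$. ∎

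**Lemma 6.3.** *The relation $\preceq$ is a partial order on $\mathcal X$, and each set $\{y:x\preceq y\}$ is a finite chain.*

*Proof.* Reflexivity is clear. By Lemma 5.1, $x\preceq y$ implies $\langle y\rangle\subseteq\langle x\rangle$. This gives transitivity and, with (U), antisymmetry.

For fixed $x$, the conditions $y\in\mathcal X$ and $x\preceq y$ are expressed by a set of formulas. They imply that $y=f(x)$ for some symbol $f$. By saturation, finitely many symbols suffice.

Finally, let $x\preceq y$ and $x\preceq y'$, and put $C=\langle y\rangle\cap\langle y'\rangle$. The three sets agree on $C$, so they have the same image under $\pi_C$. If $y\notin C$, then $\partial_Cy$ contains a vertex of $\langle y\rangle$, and this vertex also lies in $\partial_Cx$. The same holds for $y'$. By Lemmas 6.1(b) and 6.2, $\partial_Cx$ cannot meet both $\langle y\rangle$ and $\langle y'\rangle$. So we may assume $y'\in C$. Then $y$, $x$, and $y'$ agree on $\langle y'\rangle$, which gives $y\preceq y'$. ∎

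Thus $\mathcal X$ is a forest, whose roots are its maximal elements. Every root is the value of a constant symbol, because $x\preceq\pi_C(x)$ when $C$ is the set of constants. Denote the parent of a non-root $x$ by $x^\uparrow$.

Let $\Gamma$ be the graph on $V\cup\mathcal X$ in which each vertex $a$ is joined to $N(a)$, and each non-root $x$ is joined to $x^\uparrow$ and to all the vertices in $x\mathbin\triangle x^\uparrow$. We call the elements of $V\cup\mathcal X$ *nodes*.

**Lemma 6.4.** *A path in $\Gamma$ whose nodes have at most $q$ different types has fewer than $2^q$ nodes.*

*Proof.* We first establish a separation property.

**Claim.** *Every path from $s$ to $t$ in $\Gamma$ meets $C=\langle s\rangle\cap\langle t\rangle$.*

*Proof of the claim.* We check that adjacent nodes outside $C$ have the same class. For the edge between $a$ and $N(a)$, this is Lemma 6.2.

Let $x\in\mathcal X\setminus C$. Then $\pi_C(x)$ is a proper ancestor of $x$, so $x^\uparrow\preceq\pi_C(x)$. By Lemma 5.1, both $\pi_C(x)$ and $\pi_C(x^\uparrow)$ belong to $C\cap\langle x^\uparrow\rangle$. They both agree with $x$ on this closed set, so they are equal. Hence
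$$
x\mathbin\triangle x^\uparrow=\partial_Cx\mathbin\triangle\partial_Cx^\uparrow.
$$
If $x^\uparrow\notin C$, then a vertex of $\partial_Cx^\uparrow\cap\langle x^\uparrow\rangle$ also lies in $\partial_Cx$, so $[x^\uparrow]_C=[x]_C$. Otherwise $\partial_Cx^\uparrow$ is empty. In both cases $x\mathbin\triangle x^\uparrow\subseteq[x]_C$. This covers the other edges.

A path avoiding $C$ would therefore give $[s]_C=[t]_C$. This class meets both $\langle s\rangle$ and $\langle t\rangle$, contrary to Lemma 6.1(b). ◁

Given a path, choose a node $c$ on it with $\langle c\rangle$ minimal under inclusion. For any other node $s$ of the path, the claim gives a node $c'\in\langle c\rangle\cap\langle s\rangle$ on the path. By minimality $\langle c'\rangle=\langle c\rangle$, so $c=f(s)$ for some symbol $f$.

Each $\Omega_n$ has a $3$-coloring in which $u$ and $f(u)$ get different colors whenever they are distinct. These colorings are named in the signature, so $s$ and $c$ have different types. Thus every path has a node whose type occurs only once on it. Deleting that node and using induction on $q$ proves the lemma. ∎

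**Lemma 6.5.** *Any vertices $a_1,\dots,a_p\in V$ lie in a set $D\subseteq V$, definable without parameters, whose interpretations $D_n$ induce graphs $G_n[D_n]$ of bounded SC-depth for almost all $n$.*

*Proof.* Consider the $a_i$, the sets $N(a_i)$, and all their ancestors. Let $q$ be the number of these nodes, and let $r_1,\dots,r_p$ be constants naming the roots among them. Let $W$ be the set of all realizations of the types of these $q$ nodes.

By Lemma 5.1 and invariance under automorphisms, the parent map is given by one function symbol on each non-root type in $W\cap\mathcal X$. Finitely many types can be separated by formulas. So there is a symbol $F$, taking internal sets as values, such that:

- $F(a)=N(a)$ for every vertex $a$;
- $F(x)=x^\uparrow$ for every non-root $x\in W\cap\mathcal X$;
- $F$ fixes the roots in $W$.

Let $\Gamma'$ be the definable simple graph that joins each $s$ to $F(s)$, and each internal set $x$ to the vertices of $x\mathbin\triangle F(x)$. It coincides with $\Gamma$ on $W$, so $\Gamma'[W]$ has no path on $2^q$ nodes. The set $W$ is an intersection of sets definable without parameters. By saturation, there is one such set $W'\supseteq W$ for which $\Gamma'[W']$ has no path on $2^q$ nodes.

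Let $D$ consist of the vertices $a$ with $a,F(a),\dots,F^q(a)\in W'$ and $F^q(a)\in\{r_1,\dots,r_p\}$. It contains every $a_i$. For $a\in D$,
$$
N(a)=\bigl(F(a)\mathbin\triangle F^2(a)\bigr)\mathbin\triangle\cdots\mathbin\triangle\bigl(F^{q-1}(a)\mathbin\triangle F^q(a)\bigr)\mathbin\triangle F^q(a).
$$
So a fixed formula defines adjacency on $D$ in the structure on $W'$ with the two binary relations $\eta=F(\xi)$ and $\eta\in\xi\mathbin\triangle F(\xi)$, and with unary predicates for $D$, for each node $r_i$, and for membership in each $r_i$.

All this holds in almost all $\Omega_n$. Encode each related pair of distinct elements by a suitably colored path of length three. The resulting graphs exclude a fixed path as a subgraph, and one transduction produces the graphs $G_n[D_n]$ from them. So the latter have bounded shrubdepth, and thus bounded SC-depth. ∎

*Proof of Theorem 6.1.* We first show that monadic dependence and (R) imply (i). Otherwise, Theorem 2.4 gives $p$ and graphs $G_n\in\mathscr C$ with no $p$-cover by at most $n$ sets of SC-depth at most $n$. In the corresponding structure $\mathbf M$, the sets $D^p$ from Lemma 6.5 cover $V^p$. By saturation, finitely many of them do. For almost all $n$ they give $p$-covers of $G_n$ of bounded size and bounded SC-depth, a contradiction.

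For a graph formula $\psi$, let $\mathscr B_\psi$ be the class of the bipartite graphs of the relations in (R), each on two copies of the vertex set. It is a transduction of $\mathscr C$, since the parameters can be marked. Property (R) holds if every $\mathscr B_\psi$ is set-defined.

(i)⇒(ii). This follows from Theorem 2.5(b) and Observation 2.1.

(ii)⇒(iii). This follows from Observation 2.1 and Theorem 5.1.

(iii)⇒(i). Every $\mathscr B_\psi$ is set-defined, so (R) holds. The class of all bipartite graphs has arbitrarily long ladders, so it is not set-defined. Hence $\mathscr C$ is monadically dependent.

(ii)⇒(iv). This is immediate.

(iv)⇒(i), for hereditary $\mathscr C$. The VC-dimension of a set system is at most twice its hereditary discrepancy, so $\mathscr C$ is monadically dependent by Theorem 2.6. Code the two copies of a vertex as in Observation 2.1, and append $\bar c$ to the parameter tuple. Then every relation defined by a quantifier-free graph formula on $\mathscr B_\psi$ is a pull-back of one defined by a graph formula on $\mathscr C$. By Theorem 5.1, $\mathscr B_\psi$ is set-defined, so (R) holds. ∎

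## 7. Applications

### 7.1. Red and blue neighborhoods

Let $G$ be as in Problem 1. Coloring the edges of a subgraph $H$ red shows that $\operatorname{disc}(\mathscr S^E(H))\le c$. By Lemma 3.1, the degeneracy of $G$ is at most $16(2c+1)^2/\pi$.

Conversely, an edge-colored $K_n$ gives at most $2n$ sets on $n$ elements, so $c=\mathcal O(\sqrt n)$ suffices by [21]. The largest possible degeneracy is therefore $\Theta(c^2)$.

### 7.2. Biclique-free classes

Theorems 6.1 and 2.4 answer Problem 2.

**Corollary 7.1.** *A biclique-free class has bounded expansion if and only if the set systems definable in its monadic expansions have bounded hereditary discrepancy. If the class is hereditary, graph formulas suffice.*

Colors and heredity cannot both be dropped. The class of $1$-subdivisions of the complete graphs $K_n$ is $C_4$-free and does not have bounded expansion. Its vertices can be coded by pairs from $[n]$, which translates each graph formula into a formula of pure equality. For large $n$, this is equivalent to a fixed quantifier-free formula. So Theorem 2.5(a) bounds the hereditary discrepancy of every set system defined on this class by a graph formula.

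## 8. Concluding Remarks

We have not used the polynomial upper bound for graph powers in [11, Theorem 4.1], which fails as stated because the union in its proof need not be disjoint. To see this, take $3\ell$ vertices $(i,j)\in[\ell]\times[3]$, with $\ell\ge2$. For each $w\in[3]^\ell$, add two vertices $a_w,b_w$ adjacent to all the $(i,w_i)$. All weak coloring numbers are at most $3\ell+1$.

In the square of this graph, the matrix between the $a_w$ and the $b_w$ is $J-(J_3-I_3)^{\otimes\ell}$, where $J$ and $J_3$ are all-ones matrices. Its determinant has absolute value at least $2^{\ell3^{\ell-1}}$, so the determinant bound of [16] gives hereditary discrepancy at least $2^{\ell/3-1}$. Theorem 2.5 is proved in [11] independently of that upper bound.

Our characterizations use compactness and give no explicit bounds. Two further questions remain open.

**Problem 4.** *What is the optimal exponent in Theorem 4.1 for $s\ge3$?*

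**Problem 5.** *In Theorem 6.1(ii), is it enough to consider formulas $\varphi(\bar x;\bar y)$ with $|\bar x|=2$?*
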